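\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tX}{\tilde X}
\newcommand{\Sm}{S^m\Omega^1_{\tilde X}}

\begin{document}

\begin{center}
\Large\textsc{Symmetric differentials at $A_n$ singularities\\ via geometric series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Asega, De Oliveira and Weiss computed two invariants of an $A_n$ singularity that enter their bigness criterion for the cotangent bundle. These are the number of obstructions to extending symmetric $m$-differentials across the exceptional locus, and the growth of the first cohomology of $S^m\Omega^1$ on the minimal resolution. We give a short, elementary proof of their formulas. After indexing differentials by arithmetic progressions, we sum over $m$ first, and the generating functions of both invariants reduce to geometric series. No volume computation, Ehrhart theory or Riemann--Roch theorem is needed.
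\end{abstract}

\noindent\textbf{keywords:} $A_n$ singularities; symmetric differentials; local Euler characteristic; generating functions.

\section*{Introduction}

The bigness criterion of \cite{ADOWI} applies to the minimal resolution of a surface of general type with quotient singularities. It states that the cotangent bundle is big when $(c_1^2-c_2)/6$, increased by a local term $h^1_\Omega(y)$ for each singular point $y$, is positive. For $A_n$ singularities this term is found in \cite{ADOWII}, and the aim of this paper is to simplify that computation.

Let $(\tX,E)$ be the minimal resolution of the germ of an $A_n$ singularity, $n\ge1$. For $m\ge 0$, the invariants in question are
\[
\hslash^0(A_n,m)=\dim\frac{H^0(\tX\setminus E,\Sm)}{H^0(\tX,\Sm)},\qquad
h^1(A_n,m)=\dim H^1(\tX,\Sm).
\]
Throughout, $b^+=\max\{0,b\}$.

Section 1 recalls the charts of $\tX$ and a fact about partial fractions. In Section 2 we find the generating function of $\hslash^0(A_n,m)$ in closed form (Proposition \ref{prop:h0}) and prove the first main theorem of \cite{ADOWII}.

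\begin{theorem}[{\cite[Theorem 1]{ADOWII}}]\label{thm:1}
\leavevmode
\begin{itemize}
\item[(a)] For $\mathbf x=(x_1,x_2)$ put
\[
\alpha_r(\mathbf x)=\Big(\frac{m-x_1+(2r-n+1)x_2}{2}\Big)^+,\quad
\beta(\mathbf x)=\big(m+1-\alpha_{-1}(\mathbf x)-\alpha_n(\mathbf x)\big)^+.
\]
Let $\mathcal P_n(m)$ be the polygon, invariant under $x_2\mapsto-x_2$, whose upper half is
\[
x_1\ge0,\quad x_2\ge0,\quad x_1-(n-1)x_2\le m,\quad -x_1+(n+1)x_2\le m+2 .
\]
Then
\[
\hslash^0(A_n,m)=\sum_{\substack{\mathbf x\in\mathcal P_n(m)\cap\ZZ^2\\ x_1+(n+1)x_2\equiv m \bmod 2}}
\min\Big\{\sum_{r=0}^{n-1}\alpha_r(\mathbf x),\ \beta(\mathbf x)\Big\}.
\]
\item[(b)] For fixed $n$, $\hslash^0(A_n,m)=\hslash^0_\Omega(A_n)(m^3+3m^2)+O(m)$, where
\[
\hslash^0_\Omega(A_n)=\frac43\sum_{j=1}^n\frac1{j^2}-\frac{12n^4+65n^3+117n^2+72n}{6(n+1)^2(n+2)^2}.
\]
\end{itemize}
\end{theorem}

Section 3 contains two applications of the same method. The first is the formula that the bigness criterion requires, here together with the quadratic term.

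\begin{theorem}[{cf.\ \cite[Theorem 2]{ADOWII}}]\label{thm:2}
For fixed $n$, $h^1(A_n,m)=h^1_\Omega(A_n)(m^3+3m^2)+O(m)$, where
\[
h^1_\Omega(A_n)=\frac{n^5+19n^4+83n^3+137n^2+80n}{6(n+1)^2(n+2)^2}-\frac43\sum_{j=1}^n\frac1{j^2}.
\]
\end{theorem}

The second is the extension theorem of \cite{ADOWII}. It is a by-product and plays no part in the proofs of Theorems \ref{thm:1} and \ref{thm:2}. Write $E=E_1+\dots+E_n$, numbered along the chain, and let $\pi$ be the quotient map from $\CC^2$ to the singularity.

\begin{theorem}[{\cite[Theorem 3]{ADOWII}}]\label{thm:3}
\leavevmode
\begin{itemize}
\item[(a)] The largest divisor $D$ supported on $E$ for which
\[
H^0(\tX\setminus E,\Sm)=H^0\big(\tX,\Sm(\log E)\otimes\mathcal O_{\tX}(-D)\big)
\]
is $D=\sum_{r=1}^n\Big(\sum_{j=0}^{\min(r-1,n-r)}\big\lceil\frac{m-2j}{n+1}\big\rceil\Big)E_r$.
\item[(b)] If $w\in H^0(\tX\setminus E,\Sm)$ and the coefficients of $\pi^*w$ vanish to order at least $nm$ at $0$, then $w$ is holomorphic on $\tX$.
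\end{itemize}
\end{theorem}

We know of two earlier approaches for general $n$. In \cite{ADOWII}, the polygon $\mathcal P_n(m)$ is cut into the regions where the weight is affine, their vertices are found, the lattice sum is compared with an integral, and the integral is evaluated region by region. Theorem \ref{thm:2} is then deduced from the orbifold Riemann--Roch theory of Wahl, Blache and Langer. Independently, Bruin, Ilten and Xu \cite{BIX} use Klyachko's filtrations \cite{Kl} to write $\hslash^0$ as the Ehrhart function of a non-convex three-dimensional polytope. They also determine $\hslash^0+h^1$ exactly, by a recursion in $n$ on complete toric surfaces, followed by scissor operations on polytopes and generating functions.

Our starting point, Lemma \ref{lem:forms}, is present in another form in both papers, and we prove it in a few lines. The simplification concerns the counting that follows it. With a suitable indexing, every dimension that occurs is $(m+1-d)^+$ with $d$ independent of $m$, and
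\[
\sum_{m\ge0}(m+1-d)^+\,t^m=\frac{t^d}{(1-t)^2}\qquad(d\ge0).
\]
Summing over $m$ first thus removes the truncations that produce the polygons and polytopes, and only geometric series remain. Summing such series over the cones of a fan is a standard device. See \cite[Chapter 3]{BR}, and \cite{HS} for sums of the same shape in gauge theory. The weight $\frac12$ that we put on boundary rays is that of the weighted Euler--Maclaurin formula \cite{KSW}.

\section{Background}

\subsection{The $A_n$ model}

Let $X=\{xz=y^{n+1}\}\subset\CC^3$, with quotient map $\pi(z_1,z_2)=(z_1^{n+1},z_1z_2,z_2^{n+1})$ and minimal resolution $\sigma:\tX\to X$. By Hartogs' theorem, the $m$-differentials on the complement of $E$ are the sections of the coherent sheaf $(\pi_*S^m\Omega^1_{\CC^2})^{\ZZ_{n+1}}$. The theorems concern the stalks at the singular point of this sheaf, of coherent subsheaves of it, and of $R^1\sigma_*\Sm$. Proper direct images commute with analytification, so we may and do work with algebraic sections on this model.

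The surface $\tX$ is covered by the usual charts $U_r\cong\CC^2$, $0\le r\le n$, with coordinates
\[
u=xy^{-r},\quad v=x^{-1}y^{r+1},\qquad\text{so that}\qquad x=u^{r+1}v^r,\quad y=uv .
\]
The complement of the torus $T=\{xy\ne0\}$ is a chain of curves $E_0,\dots,E_{n+1}$, of which $E_1,\dots,E_n$ are exceptional. In $U_r$ we have $E_r=\{v=0\}$ and $E_{r+1}=\{u=0\}$. For $I\subset\{0,\dots,n+1\}$ set
\[
W_I=\tX\setminus\bigcup_{r\notin I}E_r .
\]
Thus $\tX\setminus E=W_{\{0,n+1\}}$ and $U_r=W_{\{r,r+1\}}$, while $W_{\{r\}}\cong\CC^*\times\CC$.

\subsection{Coefficients of rational functions}

\begin{lemma}\label{lem:coef}
Let $R(t)$ be a rational function with $R(1/t)=R(t)$, whose poles are roots of unity and have order at most $2$. Put $\lambda=\lim_{t\to1}(1-t)^2R(t)$. Then the coefficient of $t^m$ in $R(t)/(1-t)^2$ is $\frac\lambda6(m^3+3m^2)+O(m)$.
\end{lemma}

\begin{proof}
Near $t=1$ we have $R(t)-\lambda t/(1-t)^2=c/(1-t)+O(1)$ for some $c$. The substitution $t\mapsto1/t$ fixes the left side and changes the sign of $c$, so $c=0$. Hence all poles of $R(t)/(1-t)^2-\lambda t/(1-t)^4$ have order at most $2$, and by partial fractions its coefficients are $O(m)$. The coefficient of $t^m$ in $t/(1-t)^4$ is $m(m+1)(m+2)/6$.
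\end{proof}

We will apply this to expressions built from the series
\[
C_p=\frac12+t^p+t^{2p}+\dots=\frac12\cdot\frac{1+t^p}{1-t^p}\qquad(p\ge1).
\]
Each $C_p$ has simple poles, changes sign under $t\mapsto1/t$, and satisfies $(1-t)C_p\to1/p$ as $t\to1$.

\section{The invariants $\hslash^0(A_n,m)$ and their generating function}

\subsection{Gradation by arithmetic progressions}

Let $\Lambda\cong\ZZ^2$ be the group of arithmetic progressions of integers $a=(a_0,\dots,a_{n+1})$. We call $(a_r)\mapsto(a_{n+1-r})$ the \emph{reversal}. Put $\xi=dx/x$ and $\eta=dy/y$. A symmetric $m$-differential on $T$ is, uniquely, a finite sum of components
\begin{equation}\label{eq:comp}
x^ky^l\,P(\xi,\eta),\qquad (k,l)\in\ZZ^2,
\end{equation}
where $P$ is a binary form of degree $m$. The \emph{type} of the component \eqref{eq:comp} is the progression
\[
a_r=m-l-rk .
\]
For each $m$, this is a bijection between the pairs $(k,l)$ and $\Lambda$.

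\begin{lemma}\label{lem:forms}
The space $H^0(W_I,\Sm)$ is the direct sum of its parts of type $a\in\Lambda$. The part of type $a$ has dimension $\big(m+1-\sum_{r\in I}a_r^+\big)^+$.
\end{lemma}

\begin{proof}
Let $L_r=\xi-r\eta$. On $U_r$ we have $du/u=L_r$, $dv/v=-L_{r+1}$ and $x^ky^l=u^{m-a_{r+1}}v^{m-a_r}$. Writing $P=\sum_jc_jL_r^j(-L_{r+1})^{m-j}$, we get
\[
x^ky^lP=\sum_{j=0}^mc_j\,u^{m-j-a_{r+1}}\,v^{j-a_r}\,du^jdv^{m-j}.
\]
Different types involve different monomials, so a differential is regular along $E_r$ or $E_{r+1}$ if and only if all its components are. The formula also shows, for $s=r$ and $s=r+1$, that $x^ky^lP$ is regular along $E_s$ exactly when $L_s^{a_s^+}$ divides $P$. The linear forms $L_0,\dots,L_{n+1}$ are pairwise coprime. So regularity on $W_I$ means that $P$ is a multiple of $\prod_{r\in I}L_r^{a_r^+}$.
\end{proof}

Define two reversal-invariant functions on $\Lambda$:
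\[
f(a)=a_0^++a_{n+1}^+,\qquad g(a)=a_0^++a_1^++\dots+a_{n+1}^+ .
\]
Lemma \ref{lem:forms}, applied to $\tX\setminus E$ and to $\tX$, gives
\begin{equation}\label{eq:h0}
\hslash^0(A_n,m)=\sum_{a\in\Lambda}\Big[(m+1-f(a))^+-(m+1-g(a))^+\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(a)]
We rewrite \eqref{eq:h0} in the coordinates $x_1=m-a_0-a_{n+1}$ and $x_2=a_1-a_0$. They identify $\Lambda$ with the set of $\mathbf x\in\ZZ^2$ such that $x_1+(n+1)x_2\equiv m \bmod 2$, and reversal becomes $x_2\mapsto-x_2$. Since $a_{r+1}=\frac12(m-x_1+(2r-n+1)x_2)$, we have $\alpha_r=a_{r+1}^+$. The summand in \eqref{eq:h0} is therefore
\[
\min\{g-f,\ (m+1-f)^+\}=\min\Big\{\sum_{r=0}^{n-1}\alpha_r,\ \beta\Big\}.
\]
Suppose that it is nonzero and that $x_2\ge0$. Then $g>f$ forces $a_n>0$, while $f\le m$ forces $a_0+a_{n+1}\le m$ and $a_{n+1}\le m$. These inequalities read $x_1-(n-1)x_2<m$, $x_1\ge0$ and $-x_1+(n+1)x_2\le m$. Hence the summand vanishes outside $\mathcal P_n(m)$.
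\end{proof}

\subsection{Summing over $m$}

Consider the two sequences
\begin{align*}
(p_1,\dots,p_{n+2})&=(1,\,2,\,3,\,\dots,\,n+1;\ 2),\\
(q_1,\dots,q_{n+2})&=\big(1,\,3,\,6,\,\dots,\,\tbinom{n+2}2;\ n+2\big),
\end{align*}
so that $p_j=j$ and $q_j=j(j+1)/2$ for $j\le n+1$.

\begin{proposition}\label{prop:h0}
For every $n\ge1$,
\[
\sum_{m\ge0}\hslash^0(A_n,m)\,t^m=\frac{2}{(1-t)^2}\sum_{j=1}^{n+1}\big(C_{p_j}C_{p_{j+1}}-C_{q_j}C_{q_{j+1}}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:h0}, the left side equals $(1-t)^{-2}\sum_{a\in\Lambda}(t^{f(a)}-t^{g(a)})$. By reversal, the sum over $\Lambda$ is twice the sum over the nonincreasing progressions, with the constant ones given weight $\frac12$. A nonincreasing progression with $a_1\le0$ has $f=g$ and contributes nothing. So in the coordinates $(a_0-a_1,\,a_1)$ on $\Lambda$, we need only sum over the first quadrant.

Subdivide the quadrant by the rays through
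\[
e_1=(1,0),\quad e_2=(1,1),\quad\dots,\quad e_{n+1}=(1,n),\quad e_{n+2}=(0,1).
\]
For $j\le n+1$, $e_j$ is the progression $a_r=j-r$, and $e_{n+2}$ is the constant progression $1$. Hence $f(e_j)=p_j$ and $g(e_j)=q_j$ for all $j$. Each pair $e_j,e_{j+1}$ is a basis of $\Lambda$. No $a_r$ is positive on one member of the pair and negative on the other, so $f$ and $g$ are linear on the cone that the pair spans.

It follows that $C_{p_j}C_{p_{j+1}}-C_{q_j}C_{q_{j+1}}$ is the sum of $t^f-t^g$ over the lattice points of this cone, with weight $\frac12$ on its two boundary rays (the origin contributes $0$). When we add over $j$, each inner ray gets weight $1$, and the ray of constant progressions gets weight $\frac12$, as required. On the remaining ray, through $e_1$, we have $f=g$.
\end{proof}

\subsection{The asymptotics of $\hslash^0(A_n,m)$}

\begin{proof}[Proof of Theorem \ref{thm:1}(b)]
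Proposition \ref{prop:h0} and Lemma \ref{lem:coef} give the stated expansion, with
\begin{equation}\label{eq:lead}
\hslash^0_\Omega(A_n)=\frac13\sum_{j=1}^{n+1}\Big(\frac1{p_jp_{j+1}}-\frac1{q_jq_{j+1}}\Big).
\end{equation}
The terms $1/(p_jp_{j+1})$ add up to $1-\frac1{2(n+1)}$. For the others, we have
\begin{align*}
\frac1{q_jq_{j+1}}&=\frac2j-\frac2{j+2}-\frac4{(j+1)^2}\qquad(j\le n),\\
\frac1{q_{n+1}q_{n+2}}&=\frac2{n+1}-\frac2{n+2}-\frac2{(n+2)^2},
\end{align*}
and these add up to $3-\frac4{n+2}-\frac2{(n+2)^2}-4\sum_{j=2}^{n+1}j^{-2}$. Therefore
\[
3\hslash^0_\Omega(A_n)=4\sum_{j=1}^n\frac1{j^2}-\Big[6+\frac1{2(n+1)}-\frac4{n+2}-\frac4{(n+1)^2}-\frac2{(n+2)^2}\Big].
\]
Over the denominator $2(n+1)^2(n+2)^2$, the bracket has numerator $12n^4+65n^3+117n^2+72n$.
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item[i)] The invariants of $A_1$ were computed exactly in \cite{BTVA}. According to \cite{BIX}, the leading coefficient $\hslash^0_\Omega(A_n)$ is also derived in the thesis \cite{We}.
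\item[ii)] The rational function in Proposition \ref{prop:h0} vanishes at infinity, and every $p_j$ and $q_j$ divides $\operatorname{lcm}(1,\dots,n+2)$. So $\hslash^0(A_n,m)$ is a quasi-polynomial for all $m\ge0$, with period dividing that number. Generating functions for small $n$ are listed in the appendix of \cite{BIX}. We have not seen the closed form for general $n$ elsewhere.
\end{itemize}
\end{remark}

\begin{example}
For $A_2$ we have $p=(1,2,3,2)$ and $q=(1,3,6,4)$. Proposition \ref{prop:h0} gives $\hslash^0(A_2,m)=0,0,3,8,15,28,44,66$ for $m=0,\dots,7$, and \eqref{eq:lead} gives
\[
\hslash^0_\Omega(A_2)=\tfrac13\big(\tfrac12+\tfrac16+\tfrac16-\tfrac13-\tfrac1{18}-\tfrac1{24}\big)=\tfrac{29}{216}.
\]
These values agree with the quasi-polynomial in \cite{ADOWII}.
\end{example}

\section{Applications}

\subsection{The first cohomology and its asymptotics}

The sum $\chi(A_n,m)=\hslash^0(A_n,m)+h^1(A_n,m)$ is Wahl's local Euler characteristic. Its exact value is due to \cite[Theorem 1.3]{BIX}. We derive it directly from Lemma \ref{lem:forms}.

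\begin{proposition}\label{prop:chi}
For every $n\ge1$,
\[
\sum_{m\ge0}\chi(A_n,m)\,t^m=\frac1{(1-t)^2}\cdot\frac{2t}{1-t^2}\,\big((n+1)C_1-C_{n+1}\big).
\]
\end{proposition}

\begin{proof}
Let $V_r=U_0\cup\dots\cup U_r=W_{\{0,\dots,r+1\}}$. For $1\le r\le n$, both $U_r$ and $V_{r-1}\cap U_r=W_{\{r\}}$ are affine. The Mayer--Vietoris sequence for $\Sm$ is therefore
\begin{multline*}
0\to H^0(V_r)\to H^0(V_{r-1})\oplus H^0(U_r)\xrightarrow{\ \delta_r\ }H^0(W_{\{r\}})\\
\to H^1(V_r)\to H^1(V_{r-1})\to0 .
\end{multline*}
As $V_0$ is affine and $V_n=\tX$, we get $h^1(A_n,m)=\sum_{r=1}^n\dim\operatorname{coker}\delta_r$.

The maps $\delta_r$ preserve types. Fix $a\in\Lambda$ and put $\tau_r=t^{a_r^+}$. By Lemma \ref{lem:forms}, the dimensions of the type $a$ part of $\operatorname{coker}\delta_r$, as $m$ varies, have generating function
\[
\big(\tau_r-\tau_r\tau_{r+1}-\tau_0\cdots\tau_r+\tau_0\cdots\tau_{r+1}\big)/(1-t)^2 .
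\]
Add these for $r=1,\dots,n$, together with the contribution $(\tau_0\tau_{n+1}-\tau_0\cdots\tau_{n+1})/(1-t)^2$ of $a$ to $\hslash^0$. The long products cancel, and $a$ contributes $\Phi(a)/(1-t)^2$ to the series of $\chi$, where
\begin{align*}
\Phi(a)&=\sum_{r=1}^n\tau_r-\sum_{r=0}^n\tau_r\tau_{r+1}+\tau_0\tau_{n+1}\\
&=\sum_{r=0}^n\tau_r(1-\tau_{r+1})-\tau_0(1-\tau_{n+1}).
\end{align*}
The coefficients of $\Phi(a)/(1-t)^2$ are dimensions, hence nonnegative, so we may sum over $a$ in any order.

First sum over the progressions with a fixed difference $a_0-a_1=k\ge0$, using the second expression for $\Phi$. Each entry of $a$ then runs once through $\ZZ$, and for $d\ge0$
\[
\sum_{b\in\ZZ}t^{(b+d)^+}\big(1-t^{b^+}\big)=t^d\sum_{b\ge0}(t^b-t^{2b})=t^d\,\frac{t}{1-t^2}.
\]
Apply this with $d=k$ to each term $\tau_r(1-\tau_{r+1})$, and with $d=(n+1)k$ to $\tau_0(1-\tau_{n+1})$. The first expression for $\Phi$ is invariant under reversal, which takes care of $k<0$. So for every $k\in\ZZ$,
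\[
\sum_{a_0-a_1=k}\Phi(a)=\frac t{1-t^2}\Big((n+1)\,t^{|k|}-t^{(n+1)|k|}\Big).
\]
Finally sum over $k$, using $\sum_{k\in\ZZ}t^{p|k|}=2C_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Like $C_p$, the function $2t/(1-t^2)$ has simple poles and changes sign under $t\mapsto1/t$. So Lemma \ref{lem:coef} applies to Proposition \ref{prop:chi} with $\lambda=(n+1)-\frac1{n+1}$, and
\[
\chi(A_n,m)=\frac{n(n+2)}{6(n+1)}\,(m^3+3m^2)+O(m).
\]
Over the denominator $6(n+1)^2(n+2)^2$, this coefficient has numerator $n^5+7n^4+18n^3+20n^2+8n$. Subtracting the expansion in Theorem \ref{thm:1}(b) gives the result.
\end{proof}

\subsection{Poles and holomorphic extension}

By Lemma \ref{lem:forms}, the type $a$ occurs in $H^0(\tX\setminus E,\Sm)$ if and only if $f(a)\le m$, that is,
\begin{equation}\label{eq:occ}
a_0\le m,\qquad a_{n+1}\le m,\qquad a_0+a_{n+1}\le m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
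(a) At a general point of $E_r$, $1\le r\le n$, the forms $\xi,\eta$ are a frame of $\Omega^1_{\tX}(\log E)$. As a logarithmic differential, a nonzero component \eqref{eq:comp} thus has order exactly $l+rk$ along $E_r$. So the coefficient of $E_r$ in $D$ is the minimum of $l+rk$ subject to \eqref{eq:occ}.

By reversal we may assume that $2r\le n+1$. We may then also assume that $k\ge0$, because for $k<0$ reversal replaces $l+rk$ by $l+(n+1-r)k\le l+rk$. Now \eqref{eq:occ} says that $l\ge0$ and $2l+(n+1)k\ge m$. Write $m=(n+1)b+s$ with $0\le s\le n$. Among all $k>b$, the least value of $l+rk$ is $r(b+1)$. For a given $k\le b$ it is $\lceil(m-(n+1-2r)k)/2\rceil$, which is smallest at $k=b$. The minimum is therefore
\[
rb+\min\{r,\lceil s/2\rceil\}=\sum_{j=0}^{r-1}\Big\lceil\frac{m-2j}{n+1}\Big\rceil .
\]
The equality holds because the $j$-th term is $b+1$ if $2j<s$, and $b$ otherwise.

(b) A component of type $a$ pulls back to $z_1^{m-a_{n+1}}z_2^{m-a_0}$ times a form of degree $m$ in $dz_1/z_1$ and $dz_2/z_2$. The coefficients of the pullback are thus homogeneous of degree $m-a_0-a_{n+1}$. So every nonzero component of $w$ has $a_0+a_{n+1}\le-(n-1)m$. Together with \eqref{eq:occ}, this gives
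\[
(n+1)a_n=(a_0+a_{n+1})+(n-1)a_{n+1}\le0,
\]
and symmetrically $a_1\le0$. Hence $a_1,\dots,a_n\le0$, so $f(a)=g(a)$, and the component is regular on $\tX$ by Lemma \ref{lem:forms}.
\end{proof}

\begin{thebibliography}{ADOW25b}

\bibitem[ADOW25a]{ADOWI}
Y.~D. Asega, B.~De Oliveira and M.~Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle: Part I}, Eur. J. Math. \textbf{11} (2025), article 22.

\bibitem[ADOW25b]{ADOWII}
Y.~D. Asega, B.~De Oliveira and M.~Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle: Part II}, Eur. J. Math. \textbf{11} (2025), article 21. Theorem numbers refer to the arXiv version of December 2023.

\bibitem[BR15]{BR}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, 2nd ed., Springer, 2015.

\bibitem[BIX25]{BIX}
N.~Bruin, N.~Ilten and Z.~Xu, \emph{Local Euler characteristics of $A_n$-singularities and their application to hyperbolicity}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), article 2; arXiv:2312.01722.

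\bibitem[BTVA22]{BTVA}
N.~Bruin, J.~Thomas and A.~V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasihyperbolicity}, Algebra Number Theory \textbf{16} (2022), 1377--1405.

\bibitem[HS16]{HS}
A.~Hanany and M.~Sperling, \emph{Coulomb branches for rank 2 gauge groups in 3d $\mathcal N=4$ gauge theories}, arXiv:1605.00010 (2016).

\bibitem[KSW03]{KSW}
Y.~Karshon, S.~Sternberg and J.~Weitsman, \emph{The Euler--Maclaurin formula for simple integral polytopes}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 426--433.

\bibitem[Kly89]{Kl}
A.~A. Klyachko, \emph{Equivariant bundles over toric varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1001--1039.

\bibitem[Wei20]{We}
M.~Weiss, \emph{Deformations of smooth hypersurfaces in $\mathbb P^3$ with big cotangent bundle}, Ph.D. thesis, University of Miami, 2020.

\end{thebibliography}

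\end{document}
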